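\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Improved Online Contention Resolution\\ for Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To price jobs on gig platforms, Pollner, Roghani, Saberi and Wajc designed a
random-order online contention resolution scheme (RO-OCRS) for matchings. It is
$0.45$-balanced in general graphs and $0.456$-balanced in bipartite graphs.
Their analysis ends with a five-variable program that is evaluated numerically.

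We give a short proof of their theorem that can be checked by hand. To analyze
an edge, we delete its endpoints, run the algorithm on what remains, and apply
Jensen's inequality. This yields an explicit $0.457$-balanced RO-OCRS for all
graphs, which covers both of their bounds at once. A few more lines show that
the same scheme is $0.48$-balanced in bipartite graphs, slightly above the
$0.478$ of MacRury, Ma and Grammel.
\end{abstract}

\section{Introduction}

A platform that assigns jobs to workers often proceeds one offer at a time.
Each offer is accepted with some probability, and an accepted offer ties up
both the job and the worker. Pollner, Roghani, Saberi and Wajc~\cite{PRSW22}
showed that good offers and prices can be found by solving a linear program and
rounding its solution edge by edge, in random order. The quality of the policy
then depends on one question about graphs.

\paragraph{The Rounding Problem.}
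We are given a fractional matching. Its edges appear in random order, and each
is available with probability equal to its fractional value. If we must build a
matching on the fly, what fraction of its value can we promise to every edge?

\medskip
A short calculation gives $\frac12(1-\e^{-2})\approx0.432$~\cite{BGMS21}.
The main theorem of~\cite{PRSW22} goes beyond this bound, with considerably
more work. This paper gives a simpler proof of that theorem.

\subsection{Background: Contention Resolution Schemes}

Contention resolution schemes are due to Chekuri, Vondr\'ak and
Zenklusen~\cite{CVZ14}. Online and random-order versions were developed
in~\cite{FSZ16,AW18,LS18}. As in~\cite{PRSW22}, a \emph{fractional matching}
of a graph $G=(V,E)$ is a vector $x\in\mathbb{R}^E_{\ge0}$ with
$\sum_{e\ni v}x_e\le1$ for all $v\in V$. No odd-set constraints are imposed.

\begin{Def}[RO-OCRS]
The scheme knows $G$ and a fractional matching $x$. Edges are \emph{active}
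independently, edge $e$ with probability $x_e$. They arrive in a uniformly
random order, and each reveals on arrival whether it is active. The scheme must
decide at once whether to add the edge to a matching $\mu$ of active edges. It
is \emph{$\gamma$-balanced} if $\Pr[e\in\mu]\ge\gamma\, x_e$ for every edge $e$.
\end{Def}

\subsection{Our Contributions}

Theorem~1.2 of~\cite{PRSW22} provides a polynomial-time RO-OCRS with balance
$0.45$ in general graphs and $0.456$ in bipartite graphs. We prove the
following.

\begin{thm}\label{thm:main}
There is a polynomial-time RO-OCRS for matchings that is
\begin{enumerate}
\item[(i)] $\frac35\bigl(1-(3/4)^5\bigr)$-balanced in every graph, where
$\frac35\bigl(1-(3/4)^5\bigr)=\frac{2343}{5120}>0.457$;
\item[(ii)] $0.48$-balanced in every triangle-free graph, and so in every
bipartite graph.
\end{enumerate}
\end{thm}

Part~(i) alone implies both bounds of~\cite{PRSW22}. Its proof takes about two
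pages and relies on no earlier result about contention resolution. Both
constants are exact for our scheme.

The best bounds we know of in earlier work are those of MacRury, Ma and
Grammel~\cite{MMG25}: $0.474$ in general graphs, and $0.478$ in graphs with no
$3$-cycles or $5$-cycles. Part~(ii) improves the second. Part~(i) is weaker
than the first, and its merit is the simplicity of the proof.

\subsection{Techniques}

We use the \emph{attenuation} template of~\cite{LS18,BGMS21,PRSW22}: discard
some active edges at random, call the others \emph{realized}, and match the
realized edges greedily. An edge $e=uv$ is certainly free if no adjacent edge
is realized before it, and this event gives $\frac12(1-\e^{-2})$.

The insight of~\cite{PRSW22}, on which we also rely, is that a realized edge
$uw$ does no harm if $w$ is already matched. Both~\cite{PRSW22}
and~\cite{MMG25} exploit this by splitting into cases according to the number
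of realized edges adjacent to $e$. They condition on there being exactly one
(or, in the bipartite analysis of~\cite{MMG25}, at most one at each endpoint)
and bound the probability that it is blocked. They must then find the worst
neighborhood for the sum of the resulting terms. This is done by a numerical
program in~\cite{PRSW22}, and through analytic conditions on the attenuation
function in~\cite{MMG25}.

We do not split into cases. Let $\tau_w$ be the time at which $w$ would be
matched if $u$ and $v$ were deleted. Edges from $w$ to $\{u,v\}$ are harmless
after time $\tau_w$. Given all the $\tau_w$, the probability that no harmful
edge is realized is a product over $w$. The $\tau_w$ are correlated, but
Jensen's inequality lets us treat the factors one at a time. For a single
factor, the basic argument behind $\frac12(1-\e^{-2})$ is enough. Our
attenuation function makes the resulting bound \emph{linear} in
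$x_{uw}+x_{vw}$, so no optimization over neighborhoods remains.

Two other ingredients are borrowed. Padding the input so that all degree
constraints are tight is an idea from~\cite{MMG25}. Studying a greedy process
through the graph left after deleting vertices is the familiar cavity
viewpoint; see~\cite{GG10,MMN24} for recursions of this kind on trees. What we
add is the use of Jensen's inequality in place of the independence that trees
provide, together with an attenuation function that fits it.

\subsection{Further related work}

\paragraph{Contention resolution for matchings.}
No RO-OCRS is better than $\frac12$-balanced, even in bipartite
graphs~\cite{MMG25}. The value $\frac12$ is attained on trees~\cite{MM24} and
in the limit of vanishing edge values~\cite{MMN24}. Those analyses are governed
by powers of $1+t$, and similar functions appear below. Offline schemes for
bipartite graphs reach $0.476$ with monotonicity~\cite{BZ22} and $0.509$
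without it~\cite{NV23}.

\paragraph{Sequential pricing.}
The reduction in~\cite[Section~2]{PRSW22} turns the balance of a scheme into an
approximation ratio for pricing without patience constraints, so our scheme can
replace theirs in that application. For later work on the pricing problem
itself, see~\cite{DGM26}.

\section{The Algorithmic Template}\label{sec:template}

We take $G$ to be simple (Remark~\ref{rem:parallel} covers parallel edges) and
start with two reductions.

\paragraph{Arrival times.}
Draw $|E|$ independent uniform numbers in $[0,1]$, and give the $i$th smallest
to the $i$th arriving edge. As the order is uniformly random, the edges receive
independent uniform \emph{arrival times} $t_e$.

\paragraph{Padding.}
Add a disjoint copy of $(G,x)$, and join each vertex $v$ to its copy by an edge
of value $1-\sum_{e\ni v}x_e$. This creates no parallel edges, and a
triangle-free graph stays triangle-free. The scheme samples the arrival times
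and activity of the new edges itself, processes them at their times, and omits
them from its output. From now on $G$ denotes the padded graph, so that
\begin{equation}\label{eq:tight}
\sum_{e\ni v}x_e=1\qquad\text{for every vertex }v.
\end{equation}

Our scheme is Algorithm~\ref{alg}, with the attenuation function
\[
a(x,t):=\Bigl(1+\frac{2xt}{3}\Bigr)^{-5/2}.
\]
It runs in polynomial time.\footnote{We describe the scheme with real-valued
randomness. Working with $O(\log(|V|/\eps))$ bits of precision changes
$\Pr[e\in\mu\mid e\text{ active}]$ by at most $\eps$.}

\begin{algorithm}[h]
\caption{RO-OCRS}\label{alg}
\For{\textup{each edge $e$, by increasing $t_e$}}{
  if $e$ is active, declare it \emph{realized} with probability $a(x_e,t_e)$\;
  if $e$ is realized and both its endpoints are unmatched, add $e$ to $\mu$\;
}
\end{algorithm}

Let $T_e:=t_e$ if $e$ is realized, and $T_e:=\infty$ otherwise. These
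\emph{clocks} are independent, and $T_e$ has density $x_e\,a(x_e,t)$ on
$[0,1]$. Integrating, we get for $t\in[0,1]$
\begin{equation}\label{eq:tail}
\Pr[T_e>t]=\Bigl(1+\frac{2x_et}{3}\Bigr)^{-3/2}.
\end{equation}
Since $1+z\le\e^z$, we also have
\begin{equation}\label{eq:exp}
\Pr[T_e>t]\ge\e^{-x_et}\qquad\text{and}\qquad a(x_e,t)\ge\e^{-5x_et/3}.
\end{equation}
For a non-edge $f$ we put $x_f=0$ and $T_f=\infty$, in agreement
with~\eqref{eq:tail}.

For a subgraph $H$ of $G$, \emph{greedy on $H$} scans the edges of $H$ with
finite clocks in order of their clocks, and takes each edge whose endpoints are
both unmatched. Ties have probability zero. Algorithm~\ref{alg} is greedy
on $G$.

\subsection{Warm-Up: A Bound That Holds in Every Subgraph}

The following is the usual argument for $\frac12(1-\e^{-2})$
\cite{BGMS21,PRSW22}, stopped at time $s$.

\begin{lem}\label{lem:warmup}
Let $w$ be a vertex of a subgraph $H$, and let $d$ be the total value of the
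edges of $H$ at $w$. Let $\tau$ be the time at which greedy on $H$ matches $w$,
with $\tau=\infty$ if it never does. Then for $s\in[0,1]$,
\[
\Pr[\tau\le s]\ \ge\ d\cdot\frac{1-\e^{-2s}}{2}\ \ge\ d\cdot\frac{s}{3/2+s}.
\]
\end{lem}

\begin{proof}
An edge $g$ of $H$ is taken if its clock is finite and smaller than the clocks
of all adjacent edges. Those edges have total value at most $2-2x_g$. So,
by~\eqref{eq:exp}, $g$ is taken by time $s$ with probability at least
\[
\int_0^s x_g\,\e^{-5x_gr/3}\,\e^{-(2-2x_g)r}\,dr
\ \ge\ x_g\int_0^s\e^{-2r}\,dr\ =\ x_g\cdot\frac{1-\e^{-2s}}{2}.
\]
These events are disjoint for different $g\ni w$, and summing gives the first
inequality. For the second, $\e^{2s}\ge1+2s(1+s)$ gives
$\frac12(1-\e^{-2s})\ge s/\bigl(2s+\frac1{1+s}\bigr)$, and
$s+\frac1{1+s}\le\frac32$ on $[0,1]$.
\end{proof}

\section{RO-OCRS for Matching: Going Beyond $0.456$}\label{sec:general}

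\subsection{Overview}

Set $c=3$. If $G$ is triangle-free we may also take $c=3/2$; this choice is
used only in Section~\ref{sec:bipartite}. Our main lemma bounds the probability
that an edge finds its endpoints unmatched.

\begin{lem}\label{lem:main}
For every edge $e$ and every $t\in[0,1]$,
\[
\Pr[e\in\mu\mid T_e=t]\ \ge\ (1+t/c)^{-2c(1-x_e)}.
\]
\end{lem}

Fix $e=uv$ and fix $T_e=t$; the other clocks are unaffected. Let $H$ be $G$
with $u$ and $v$ deleted. For each vertex $w$ of $H$, let $\tau_w$ be the time
at which greedy on $H$ matches $w$ (possibly $\infty$), and put
\[
\sigma_w:=\min\{\tau_w,t\},\qquad y_w:=x_{uw}+x_{vw}.
\]
By~\eqref{eq:tight}, the edges of $H$ at $w$ have total value $1-y_w$, and
$\sum_w y_w=2(1-x_e)$. We bound the probability in Lemma~\ref{lem:main} by the
expectation of a product over $w$, and then estimate each factor.

\subsection{Lower Bounding $\Pr[e\text{ matched}\mid T_e=t]$}

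\begin{lem}\label{lem:product}
$\displaystyle\Pr[e\in\mu\mid T_e=t]\ \ge\
\E\Bigl[\prod_w(1+y_w\sigma_w/c)^{-c}\Bigr]$.
\end{lem}

\begin{proof}
Let $A$ be the event that $T_{uw}>\sigma_w$ and $T_{vw}>\sigma_w$ for all $w$.
On $A$, greedy on $G$ and greedy on $H$ hold the same matching at all times
before $t$. To see this, use induction over the edges $f$ with $T_f<t$. If $f$
lies in $H$, the two runs treat it alike. Otherwise $f$ joins $u$ or $v$ to
some $w$, and $\sigma_w<T_f<t$ forces $\tau_w<T_f$. Then $w$ is already matched
and $f$ is rejected. Hence on $A$ both $u$ and $v$ are unmatched when $e$
arrives, and $e\in\mu$.

Now condition on the clocks of $H$. They determine all the $\sigma_w$, and they
are independent of the clocks $T_{uw}$ and $T_{vw}$. By~\eqref{eq:tail}, the
conditional probability of $A$ is
\[
\prod_w\Bigl[\Bigl(1+\frac{2x_{uw}\sigma_w}{3}\Bigr)
\Bigl(1+\frac{2x_{vw}\sigma_w}{3}\Bigr)\Bigr]^{-3/2}.
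\]
By the AM--GM inequality, the factor of $w$ is at least
$(1+y_w\sigma_w/3)^{-3}$. If $G$ is triangle-free, then one of $x_{uw},x_{vw}$
is zero, and the factor equals $(1+2y_w\sigma_w/3)^{-3/2}$.
\end{proof}

The next lemma explains the choice of attenuation function. A vertex $w$ with
large $y_w$ has less value left in $H$, so our bound on its chance of being
matched there is weaker. Its edges to $\{u,v\}$ are also attenuated more, and
the two effects cancel.

\begin{lem}\label{lem:factor}
For every vertex $w$ of $H$, we have
$\E[\ln(1+y_w\sigma_w/c)]\le y_w\ln(1+t/c)$.
\end{lem}

\begin{proof}
Since $c\ge3/2$, Lemma~\ref{lem:warmup} gives, for $s\in[0,1]$,
\[
\Pr[\tau_w>s]\ \le\ 1-(1-y_w)\frac{s}{c+s}\ =\ \frac{c+y_ws}{c+s}.
\]
Writing the logarithm as the integral of its derivative,
\[
\E[\ln(1+y_w\sigma_w/c)]
=\int_0^t\frac{y_w}{c+y_ws}\,\Pr[\tau_w>s]\,ds
\le\int_0^t\frac{y_w}{c+s}\,ds
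=y_w\ln(1+t/c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:product}, Jensen's inequality $\E[\e^Z]\ge\e^{\E[Z]}$, and
Lemma~\ref{lem:factor} in turn:
\[
\Pr[e\in\mu\mid T_e=t]
\ \ge\ \exp\Bigl(-c\sum_w\E[\ln(1+y_w\sigma_w/c)]\Bigr)
\ \ge\ (1+t/c)^{-c\sum_wy_w}.
\]
Finally, $\sum_wy_w=2(1-x_e)$.
\end{proof}

\subsection{Integrating over the Arrival Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $t\in[0,1]$, the inequality $\ln(1+z)\ge z-z^2/2$ gives
$6\ln(1+t/3)\ge2t-t^2/3\ge5t/3$. So by~\eqref{eq:exp},
$a(x_e,t)\ge(1+t/3)^{-6x_e}$. Lemma~\ref{lem:main} with $c=3$ now yields
\begin{align*}
\Pr[e\in\mu]
&\ge x_e\int_0^1a(x_e,t)\,(1+t/3)^{-6(1-x_e)}\,dt\\
&\ge x_e\int_0^1(1+t/3)^{-6}\,dt
\ =\ \frac35\Bigl(1-\Bigl(\frac34\Bigr)^5\Bigr)x_e.\qedhere
\end{align*}
\end{proof}

This completes the proof of the main theorem of~\cite{PRSW22}.

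\section{A Better Bound for Bipartite Graphs}\label{sec:bipartite}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Write $z=1+2t/3$. We use Lemma~\ref{lem:main} with $c=3/2$,
then~\eqref{eq:exp}, and then $\e^r\ge1+r$:
\[
\Pr[e\in\mu]
\ \ge\ x_e\int_0^1z^{-3}\,\e^{x_e(3\ln z-5t/3)}\,dt
\ \ge\ x_e\int_0^1z^{-3}\Bigl(1+x_e\Bigl(3\ln z-\frac{5t}{3}\Bigr)\Bigr)dt.
\]
As functions of $t$, the terms $z^{-3}$, $3z^{-3}\ln z$ and $tz^{-3}$ have
antiderivatives
\[
-\frac{3}{4z^2},\qquad-\frac{9(1+2\ln z)}{8z^2},\qquad\frac{t^2}{2z^2}.
\]
Their integrals over $[0,1]$ are therefore $\frac{12}{25}$,
$\frac{18}{25}-\frac{81}{100}\ln\frac53$ and $\frac9{50}$. Hence
\[
\Pr[e\in\mu]\ \ge\
x_e\Bigl(\frac{12}{25}+\frac{81}{100}\Bigl(\frac{14}{27}-\ln\frac53\Bigr)x_e\Bigr)
\ \ge\ 0.48\,x_e,
\]
because $\ln\frac53<0.511<\frac{14}{27}$.
\end{proof}

\paragraph{Tightness of Analysis.}
Give value $\eps$ to the two edges $e,e'$ of a perfect matching of $K_4$, and
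value $(1-\eps)/2$ to the other four edges. Padding has no effect on this
input. Unless $e'$ is realized, $e$ is matched only if its clock precedes those
of the other four. So
$\Pr[e\in\mu\mid T_e=t]\le\eps+(1+(1-\eps)t/3)^{-6}$, and as $\eps\to0$ the
ratio $\Pr[e\in\mu]/x_e$ tends to the constant in~(i). In the same way, a
$4$-cycle with values alternating between $\eps$ and $1-\eps$ gives
$\int_0^1(1+2t/3)^{-3}dt=0.48$.

\begin{rem}[Parallel edges]\label{rem:parallel}
The theorem extends to multigraphs. Consider a bundle of parallel edges with
values $x_i$ and total value $x>0$. If edge $i$ is active and arrives at time
$t$, realize it with probability $(1+2xt/3)^{-1-3x_i/(2x)}$. Its clock then has
tail $(1+2xt/3)^{-3x_i/(2x)}$. So the first clock of the bundle has the
tail~\eqref{eq:tail} of a single edge of value $x$, and it belongs to edge $i$
with probability $x_i/x$, independently of its time. Only that first edge can
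be matched, so we may apply Theorem~\ref{thm:main} to the graph of bundles.
\end{rem}

\section{Discussion}

The proof is short because Jensen's inequality removes the need to understand
how the neighbors of an edge interact. Lemma~\ref{lem:product} and the Jensen
step have direct analogues for any independent clocks, so other attenuation
functions can be analyzed in the same way. We chose ours for ease of
calculation. By the example on $K_4$, reaching the $0.474$ of~\cite{MMG25} in
general graphs would require a different one. It would be interesting to know
whether an equally short argument can do so, and whether $\frac12$ is
attainable.

We have not treated the second theorem of~\cite{PRSW22}, on patience
constraints. There a vertex can also be lost through failed probes, and
Lemma~\ref{lem:product} would have to account for this.

\begin{thebibliography}{PRSW22}

\bibitem[AW18]{AW18}
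M.~Adamczyk and M.~W{\l}odarczyk.
Random order contention resolution schemes. FOCS 2018.

\bibitem[BGMS21]{BGMS21}
B.~Brubach, N.~Grammel, W.~Ma, and A.~Srinivasan.
Improved guarantees for offline stochastic matching via new ordered contention
resolution schemes. NeurIPS 2021. Extended version with C.~MacRury,
arXiv:2106.06892.

\bibitem[BZ22]{BZ22}
S.~Bruggmann and R.~Zenklusen.
An optimal monotone contention resolution scheme for bipartite matchings via a
polyhedral viewpoint. \emph{Mathematical Programming}, 2022. arXiv:1905.08658.

\bibitem[CVZ14]{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention
resolution schemes. \emph{SIAM Journal on Computing}, 2014.

\bibitem[DGM26]{DGM26}
M.~Derakhshan, A.~Ghasemi, and C.~MacRury.
Approximation algorithms for action-reward query-commit matching.
arXiv:2603.13487, 2026.

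\bibitem[FSZ16]{FSZ16}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes. SODA 2016.

\bibitem[GG10]{GG10}
D.~Gamarnik and D.~A.~Goldberg.
Randomized greedy algorithms for independent sets and matchings in regular
graphs: exact results and finite girth corrections.
\emph{Combinatorics, Probability and Computing}, 2010.

\bibitem[LS18]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
ESA 2018.

\bibitem[MM24]{MM24}
C.~MacRury and W.~Ma.
Random-order contention resolution via continuous induction: tightness for
bipartite matching under vertex arrivals. STOC 2024. arXiv:2310.10101.

\bibitem[MMG25]{MMG25}
C.~MacRury, W.~Ma, and N.~Grammel.
On (random-order) online contention resolution schemes for the matching
polytope of (bipartite) graphs. \emph{Operations Research}, 2025; preliminary
version in SODA 2023. Constants are quoted from arXiv:2209.07520.

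\bibitem[MMN24]{MMN24}
W.~Ma, C.~MacRury, and P.~Nuti.
Online matching and contention resolution for edge arrivals with vanishing
probabilities. EC 2024. arXiv:2406.14506.

\bibitem[NV23]{NV23}
P.~Nuti and J.~Vondr\'ak.
Towards an optimal contention resolution scheme for matchings. IPCO 2023.

\bibitem[PRSW22]{PRSW22}
T.~Pollner, M.~Roghani, A.~Saberi, and D.~Wajc.
Improved online contention resolution for matchings and applications to the gig
economy. EC 2022; \emph{Mathematics of Operations Research}, 2024.
Numbering follows arXiv:2205.08667.

\end{thebibliography}
\end{document}
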